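\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Koro}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theo]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{grade}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\findim}{findim}
\DeclareMathOperator{\Findim}{Findim}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\otimesL}{\otimes^{\mathbf L}}
\newcommand{\DD}{\mathrm{D}}
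\newcommand{\Dm}{\mathscr{D}^-}
\newcommand{\Df}{\mathscr{D}^-_{\mathrm f}}
\newcommand{\opp}{^{\mathrm{op}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Derived equivalences of algebras with a duality]{Derived equivalences of algebras with a duality: restriction to centraliser subalgebras and invariance of Auslander conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16E35, 16E65, 16E10, 16G10, 20C30}

\begin{document}

\begin{abstract}
Auslander's conditions on the minimal injective resolution of a finite dimensional algebra are destroyed by the simplest derived equivalences. We prove that for algebras with a duality, that is, an anti-automorphism fixing the simple modules, they depend on the derived category only. Cellular algebras are examples. An algebra with a duality is shown to be Auslander--Gorenstein exactly when it is Gorenstein and some silting complex cuts its perfect derived category into Calabi--Yau layers of increasing dimension.

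The proof rests on a necessary and sufficient condition for a derived equivalence to restrict to a centraliser subalgebra, which need not be self-injective. It follows that derived equivalences between algebras with a duality preserve the $m$-Gorenstein, Auslander--Gorenstein and Auslander regular properties, and then restrict to each step of the filtration by grade. They always preserve self-injective and dominant dimension. Perverse equivalences with distinct shifts, among them those of Chuang and Rouquier, also preserve the little and the big finitistic dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the homological algebra of a finite dimensional algebra $A$ is governed by the minimal injective resolution $0\to A\to I^0\to I^1\to\cdots$ of its regular module. Dominant dimension counts the projective terms at its beginning, and self-injective dimension is its length. Auslander's condition, $\pd I^i\leq i$ for all $i$, constrains the whole resolution. None of these is a derived invariant. For instance, the linearly oriented quiver of type $A_3$ has an Auslander regular path algebra, while a single reflection produces an algebra without any non-zero projective-injective module.

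Fang, Hu and Koenig \cite{FHK} discovered that the situation improves in the presence of a \emph{duality}, by which we mean an anti-automorphism fixing the simple modules. Derived equivalent split algebras with a duality have equal global dimensions, and equal dominant dimensions if both of these are positive \cite[Theorem 5.10]{FHK}. The second assertion depends on their theorem that a derived equivalence between algebras of positive $\nu$-dominant dimension restricts to the self-injective centraliser subalgebras \cite[Theorem 4.3]{FHK}. These results concern the two ends of the resolution and one particular subalgebra. They leave open the following questions about algebras with a duality.

\medskip
{\em
{\rm (A)} To which centraliser subalgebras $eAe$, self-injective or not, does a given derived equivalence restrict?

{\rm (B)} Does the derived category determine whether Auslander's condition holds?

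{\rm (C)} What is preserved when the global dimension is infinite?
}

\medskip
This article answers (A) and (B). As for (C), it settles the case of self-injective dimension, and that of the finitistic dimensions for a large class of equivalences.

We say that a derived equivalence $F$ from $A$ to $B$ \emph{restricts to $eAe$} if it maps $\thick(Ae)$ onto $\thick(Bf)$ for some idempotent $f$. Then $eAe$ and $fBf$ are derived equivalent. A duality on $B$ induces a contravariant self-equivalence $X\mapsto X^\circ$ of the category $\per B$ of perfect complexes, which fixes the projective modules. When $A$ has a duality too, $F$ has a transpose $F^\dagger$ from $B$ to $A$; both constructions are explained in Section \ref{sub:duality}.

\medskip
{\bf Restriction Theorem (Theorem \ref{thm:thick} and Corollary \ref{cor:restriction}):}
{\em Let $F$ be a derived equivalence from an arbitrary algebra $A$ to an algebra $B$ with a duality. Then $F$ restricts to $eAe$ if and only if $F(Ae)^\circ$ lies in $\thick F(Ae)$. When $A$ also has a duality, this happens if and only if $F^\dagger F$ maps $\thick(Ae)$ onto itself.}

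\medskip
The criterion will be applied to subcategories that are singled out by the growth of the powers of the derived Nakayama functor $\nu$. For a Gorenstein algebra, $\nu$ is the Serre functor of the perfect derived category. A \emph{Calabi--Yau stratification} of this category is a basic silting complex $T_1\oplus\dots\oplus T_r$, together with integers $d_1<\dots<d_r$, such that $\nu T_i\cong T_i[d_i]$ modulo $\thick(T_1\oplus\dots\oplus T_{i-1})$. This notion refers to the triangulated category alone.

\medskip
{\bf Recognition Theorem (Theorem \ref{thm:recognition}):}
{\em An algebra $B$ with a duality is Auslander--Gorenstein if and only if it is Gorenstein and $\per B$ has a Calabi--Yau stratification. In this case the $d_i$ are the grades of the simple modules, and the filtration of $\per B$ is the filtration by grade.}

\medskip
The same method applies to initial segments of the resolution, with no Gorenstein hypothesis. Recall that $A$ satisfies the \emph{$(l,n)$-condition} if $\pd I^i<l$ for all $i<n$. Let $e_{<n}\in A$ and $f_{<n}\in B$ be idempotents belonging to the simple modules of grade less than $n$.

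\medskip
{\bf Invariance Theorem (Theorem \ref{thm:invariance}):}
{\em Let $A$ and $B$ be derived equivalent algebras with a duality, and let $1\leq l\leq n$. If $A$ satisfies the $(l,n)$-condition, then so does $B$, and every derived equivalence from $A$ to $B$ restricts to one from $e_{<n}Ae_{<n}$ to $f_{<n}Bf_{<n}$. Hence $A$ is $m$-Gorenstein, Auslander--Gorenstein or Auslander regular exactly when $B$ is. Moreover, $A$ and $B$ have the same self-injective dimension, dominant dimension and global dimension.}

\medskip
This contains \cite[Theorem 5.10]{FHK} and removes its hypotheses on splitting and on positivity of dominant dimension. It applies to all cellular algebras. It also shows that, for quasi-hereditary algebras with a duality, Auslander regularity passes to the Ringel dual.

The finitistic dimensions require a different argument. Finiteness of the little finitistic dimension is a derived invariant \cite{PX}, and its value is preserved by almost $\nu$-stable equivalences \cite{HX}. However, the equivalences of Chuang and Rouquier \cite{CR} are in general not almost $\nu$-stable \cite[Section 6]{FHK}. They are perverse, and this turns out to be enough.

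\medskip
{\bf Finitistic Invariance Theorem (Theorem \ref{thm:findim}):}
{\em A perverse equivalence with pairwise distinct shifts between algebras with a duality preserves the little and the big finitistic dimension.}

\medskip
We do not know whether the last theorem holds for arbitrary derived equivalences between algebras with a duality. In Section \ref{sec:symmetric} the results are applied to endomorphism algebras of Young modules, signed Young modules and similar families over symmetric groups. All the invariants above are shown to depend only on the weight of the block.

The proofs use a single device. A duality turns the derived tensor product into a pairing $\pair{X}{Y}$ of complexes of left modules. Let $s(X)$ be the highest degree in which $X$ has cohomology. Then
\[ s\pair{X}{Y}\leq s(X)+s(Y)\qquad\text{and}\qquad s\pair{X}{X}=2s(X), \]
so $s$ behaves like the logarithm of the norm of an inner product. The functor $\nu$ is self-adjoint. Consequently, complexes with different growth rates under $\nu$ are orthogonal. Orthogonal projections do not increase $s$, and this forces them to come from idempotents of the algebra.

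Several ideas from the literature enter here. That a duality prevents an extremal cohomology group from cancelling is the key observation in \cite[Lemma 5.9]{FHK}, where it is applied to two complexes of bimodules. Mazorchuk and Ovsienko \cite{MO} had used it earlier for stratified algebras. Growth rates of Serre functors are studied by Elagin and Lunts \cite{EL}. The $(l,n)$-conditions are due to Iyama \cite{I}. Characterisations of Auslander--Gorenstein algebras inside the module category are given in \cite{KMT,KKMM}, and the Auslander regularity of category $\mathcal O$, proved in \cite{KMM}, is a motivating example. Silting theory is taken from \cite{AI}, and perverse equivalences from \cite{CRp}.

\section{Homological invariants and dualities}\label{sec:prelim}

In this section the invariants to be studied are expressed through the function $s$ and the Nakayama functor. Then the pairing attached to a duality is introduced and its basic properties are proved.

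\subsection{General conventions}

Algebras are finite dimensional over an arbitrary field $k$, modules are left modules, and $\DD=\Hom_k(-,k)$. A simple module $S$ has projective cover $P(S)$ and injective envelope $I(S)$. Inside the derived category of all $A$-modules, $\Dm(A)$ consists of the complexes whose cohomology is bounded above. Those which in addition have finitely generated cohomology modules form $\Df(A)$. We identify $\Df(A)$ with the homotopy category of bounded above complexes of finitely generated projective modules.

The thick subcategory generated by $X$ is $\thick(X)$, and the localising subcategory is $\Loc(X)$. Thus $\per A=\thick(A)$. For an idempotent $e$, the category $\thick(Ae)$ consists of the bounded complexes over $\add(Ae)$ and is equivalent to $\per (eAe)$. We write $eY=0$ when the complex $eY$ is acyclic. A perfect complex $T$ is \emph{presilting} if $\Hom(T,T[i])=0$ for $i>0$. It is \emph{silting} if moreover $\thick(T)=\per A$. We put
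\[ T^\perp=\{Z\in\Df(A)\mid \RHom_A(T,Z)=0\}. \]

For $X\in\Dm(A)$ let
\[ s(X)=\sup\{i\mid H^i(X)\neq0\}\in\mathbb Z\cup\{-\infty\}. \]
In a triangle $X\to Y\to Z\to X[1]$ one has $s(Y)\leq\max\{s(X),s(Z)\}$. The \emph{top} of $X\neq0$ is the set of simple quotients of $H^{s(X)}(X)$. It is not empty, since the radical of $A$ is nilpotent. If $S$ is in the top of $X$, then $\RHom_A(X,S)\neq0$. Hence, for $0\neq X\in\Loc(Ae)\cap\Dm(A)$,
\begin{equation}\label{eq:top}
eS\neq0\ \text{ for every $S$ in the top of $X$,}\qquad\text{and so}\qquad s(X)=s(eX).
\end{equation}

The derived Nakayama functor is $\nu=\DD A\otimesL_A-$, and its right adjoint is $\nu^{-1}=\RHom_A(\DD A,-)$. We write $\nu^{-m}$ for the $m$-th power of the latter. Despite the notation, these functors are not inverse to each other in general. They are so between bounded complexes of projective modules and bounded complexes of injective modules, and in particular between $\per A$ and $\thick(\DD A)$. They are inverse on the whole derived category when $A$ is \emph{Gorenstein}, that is, has finite injective dimension on both sides. In all cases $s(\nu X)\leq s(X)$.

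By Rickard \cite{R89,R91}, an equivalence of bounded derived categories agrees on objects with a standard one, $F=\Delta\otimesL_A-$, where $\Delta$ is a two-sided tilting complex. So all derived equivalences will be taken to be standard. Such an $F$ preserves $\Dm$, $\Df$ and $\per$, and it commutes with $\nu$ and $\nu^{-1}$ \cite[Proposition 5.2]{R91}. As $\Delta$ and its inverse are bounded, there is a constant $c$ with
\begin{equation}\label{eq:bounded}
s(X)-c\leq s(FX)\leq s(X)+c\qquad\text{for all } X\in\Dm(A).
\end{equation}

\subsection{Grades, Auslander conditions and finitistic dimensions}

Let $I^0\to I^1\to\cdots$ be the minimal injective resolution of ${}_AA$. The \emph{grade} of a simple module $S$ is
\[ \gr S=\inf\{i\mid\Ext^i_A(S,A)\neq0\}. \]
It is the first $i$ for which $I(S)$ is a summand of $I^i$, and it is $\infty$ if there is no such $i$. For $n\geq1$ choose an idempotent $e_{<n}$ such that $e_{<n}S\neq0$ exactly when $\gr S<n$. In an algebra called $B$, the corresponding idempotent is written $f_{<n}$.

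\begin{Def}[\cite{I}]
The algebra $A$ satisfies the \emph{$(l,n)$-condition} if $\pd I^i<l$ for all $i<n$. Equivalently, $\pd I(S)<l$ whenever $\gr S<n$.
\end{Def}

The $(1,n)$-condition says that $\domdim A\geq n$. The algebra is \emph{$m$-Gorenstein} if $\pd I^i\leq i$ for $i<m$, that is, if the $(n,n)$-condition holds for $1\leq n\leq m$. A Gorenstein algebra which is $m$-Gorenstein for all $m$ is \emph{Auslander--Gorenstein}. It is \emph{Auslander regular} if in addition its global dimension is finite.

The little finitistic dimension $\findim A$ is the supremum of the finite projective dimensions of finitely generated modules. The big one, $\Findim A$, is defined using all modules. Applying $\DD$, and using that flat modules are projective, one sees that $\findim A\opp$ and $\Findim A\opp$ are the corresponding suprema of finite injective dimensions of left $A$-modules.

\begin{Lem}\label{lem:invariants}
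Let $A$ be any algebra.

{\rm (1)} $\gr S=-s(\nu S)$ for every simple module $S$.

{\rm (2)} $\id M=s(\nu^{-1}M)$ for every non-zero module $M$ of finite injective dimension.

{\rm (3)} The supremum of $s(Y)-s(\nu Y)$ over all non-zero $Y\in\Df(A)$ is $\findim A\opp$. The supremum over all non-zero $Y\in\Dm(A)$ is $\Findim A\opp$.
\end{Lem}

\begin{proof}
(1) holds because $\DD(\nu S)\cong\RHom_A(S,A)$.

(2) Let $d=\id M$. Applying $\Hom_A(\DD A,-)$ to a minimal injective resolution of $M$ gives a complex of projective modules in degrees $0,\dots,d$. Its differential into degree $d$ is not a split epimorphism, hence not surjective.

(3) For $M$ as in (2), the complex $Y=\nu^{-1}M$ has $s(Y)-s(\nu Y)=\id M$. Conversely, let $Y\neq0$. After a shift, $s(Y)=0$ and $Y$ is a complex of projective modules in degrees at most $0$. Let $d$ be an integer with $1\leq d\leq-s(\nu Y)$. Then $\nu Y^{-d}\to\dots\to\nu Y^{0}$ is an injective resolution of the kernel of its first map. Its last map does not split, since $Y^{-1}\to Y^0$ is not surjective. So this kernel has injective dimension exactly $d$. Both constructions respect finite generation.
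\end{proof}

\subsection{Dualities and the associated pairing}\label{sub:duality}

An anti-automorphism $\omega$ of the $k$-algebra $A$ turns a left module $M$ into a right module $M^\omega$, with $m\cdot a=\omega(a)m$. For finitely generated $M$ put $M^*=\DD(M^\omega)$.

\begin{Def}
A \emph{duality} on $A$ is an anti-automorphism $\omega$ such that $S^*\cong S$ for all simple modules $S$. It is not required to be an involution, and $A$ is not required to be split.
\end{Def}

Equivalently, $e$ and $\omega(e)$ annihilate the same simple modules, for every idempotent $e$. The exact contravariant self-equivalence $M\mapsto M^*$ then exchanges $P(S)$ and $I(S)$, and $\add (Ae)^\omega=\add(eA)$. Cellular algebras have a duality \cite{GL}. Further examples arise as follows.

\begin{Lem}\label{lem:end}
Let $M_1,\dots,M_t$ be indecomposable finitely generated modules over an algebra. Suppose a contravariant $k$-linear self-equivalence $*$ of the module category satisfies $M_i^*\cong M_i$ for all $i$. Then $\End(M_1\oplus\dots\oplus M_t)$ has a duality.
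\end{Lem}

\begin{proof}
Let $\theta$ be the direct sum of isomorphisms $M_i\to M_i^*$. The anti-automorphism $\varphi\mapsto\theta^{-1}\circ\varphi^*\circ\theta$ fixes the projections onto the $M_i$. These form a complete set of primitive orthogonal idempotents.
\end{proof}

Given a duality $\omega$ on $A$, define
\[ \pair{X}{Y}=X^\omega\otimesL_AY. \]
This is a complex of vector spaces. The construction is exact in each variable and commutes with direct sums. For $X\in\per A$ let $X^\circ=\RHom_{A\opp}(X^\omega,A)$. Then $X\mapsto X^\circ$ is a contravariant self-equivalence of $\per A$ with $P(S)^\circ\cong P(S)$, and
\begin{equation}\label{eq:circ}
\pair{X}{Y}\cong\RHom_A(X^\circ,Y).
\end{equation}

Suppose that $A$ and $B$ have dualities $\alpha$ and $\beta$. A complex $W$ of $B$-$A$-bimodules becomes a complex $W^\dagger$ of $A$-$B$-bimodules under $a\cdot w\cdot b=\beta(b)w\alpha(a)$. Interchanging tensor factors gives $(W\otimesL_AX)^\beta\cong X^\alpha\otimesL_AW^\dagger$, whence
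\begin{equation}\label{eq:adjoint}
\pair{W\otimesL_AX}{Y}\cong\pair{X}{W^\dagger\otimesL_BY}.
\end{equation}
For the same reason, $\dagger$ reverses tensor products of bimodules. The map $\alpha$ is a bimodule isomorphism $A\to A^\dagger$, and therefore also $(\DD A)^\dagger=\DD(A^\dagger)\cong\DD A$. In particular, if $F=\Delta\otimesL_A-$ is a derived equivalence, then so is its \emph{transpose} $F^\dagger=\Delta^\dagger\otimesL_B-$.

\begin{Lem}\label{lem:pairing}
Let $A$ have a duality, and let $X,Y\in\Dm(A)$.

{\rm (1)} $s\pair{X}{Y}\leq s(X)+s(Y)$, with equality if the tops of $X$ and $Y$ have a simple module in common. In particular, $s\pair{X}{X}=2s(X)$.

{\rm (2)} $\pair{\nu X}{Y}\cong\pair{X}{\nu Y}$.

{\rm (3)} $2s(\nu X)\leq s(X)+s(\nu^2X)$.

{\rm (4)} If $X\in\Loc(Ae)$ and $eY=0$, then $\pair{X}{Y}=0=\pair{Y}{X}$.

{\rm (5)} $\gr S\leq\id P(S)=\pd I(S)$ for every simple module $S$.
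\end{Lem}

\begin{proof}
(1) We may assume that $X$ and $Y$ are non-zero. The complex $\pair{X}{Y}$ has no cohomology above degree $s(X)+s(Y)$. In that degree its cohomology is $H^{s(X)}(X)^\omega\otimes_AH^{s(Y)}(Y)$. If $S$ lies in both tops, this space maps onto $S^\omega\otimes_AS$, whose dual is $\Hom_A(S,S^*)\neq0$.

(2) is \eqref{eq:adjoint} for $W=\DD A$.

(3) By (1) and (2), $2s(\nu X)=s\pair{\nu X}{\nu X}=s\pair{X}{\nu^2X}\leq s(X)+s(\nu^2X)$.

(4) It suffices to treat $X=Ae$. The first vanishing holds since $(Ae)^\omega\in\add(eA)$. The second holds since $Y^\omega e=\omega(e)Y$ is acyclic.

(5) The equality follows from $P(S)^*\cong I(S)$. For the inequality, assume that $P=P(S)$ has finite injective dimension. Then $P\cong\nu\nu^{-1}P$. By (1), (2) and Lemma \ref{lem:invariants},
\[ 0=s\pair{P}{S}=s\pair{\nu^{-1}P}{\nu S}\leq\id P-\gr S. \qedhere \]
\end{proof}

\section{Restriction to centraliser subalgebras}\label{sec:restriction}

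A derived equivalence sends $Ae$ to a presilting complex. Question (A) therefore asks when the thick subcategory generated by a presilting complex is generated by projective modules. This is decided in the present section. The first step is the usual construction of a Bousfield localisation (compare \cite[Section 4]{AI}). We include it because boundedness of the result is essential.

\begin{Lem}\label{lem:triangle}
Let $B$ be any algebra and $T$ a presilting complex, written as a bounded complex of finitely generated projective modules. For each $Y\in\Df(B)$ there is a triangle
\[ GY\longrightarrow Y\longrightarrow LY\longrightarrow GY[1] \]
in $\Df(B)$ with the following properties. The complex $LY$ lies in $T^\perp$. The terms of $GY$ are finite direct sums of terms of $T$. Finally, $GY$ is the union of an ascending chain of bounded subcomplexes of projective modules, each belonging to $\thick(T)$.
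\end{Lem}

\begin{proof}
Write $Y$ as a bounded above complex of finitely generated projective modules. There is an integer $q$ with $\Hom(T[i],Y)=0$ for $i<q$. Put $Y_q=Y$. Suppose $Y_r$ has been defined and $\Hom(T[i],Y_r)=0$ for $i<r$. A basis of the finite dimensional space $\Hom(T[r],Y_r)$ gives a chain map $T^{\oplus d}[r]\to Y_r$. Let $Y_{r+1}\supseteq Y_r$ be its mapping cone. For $i\leq r$, consider the exact sequence
\[ \Hom(T[i],T^{\oplus d}[r])\to\Hom(T[i],Y_r)\to\Hom(T[i],Y_{r+1})\to\Hom(T[i],T^{\oplus d}[r+1]). \]
Its first map is surjective, and its last term vanishes because $T$ is presilting. So $\Hom(T[i],Y_{r+1})=0$ for $i\leq r$.

Let $LY$ be the union of the $Y_r$. The degrees in which $Y_{r+1}$ differs from $Y_r$ tend to $-\infty$. Thus $LY\in\Df(B)$, and $\Hom(T[i],LY)=\Hom(T[i],Y_r)=0$ for fixed $i$ and large $r$. Take $GY=(LY/Y)[-1]$, which is the union of the complexes $(Y_r/Y)[-1]$.
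\end{proof}

\begin{Theo}\label{thm:thick}
Let $B$ be an algebra with a duality and $T$ a presilting complex over $B$. The following are equivalent.

{\rm (1)} $\thick(T)=\thick(Bf)$ for some idempotent $f$.

{\rm (2)} $T^\circ\in\thick(T)$.

{\rm (3)} $\pair{T}{Z}=0$ for all $Z\in T^\perp$.
\end{Theo}

\begin{proof}
(1) implies (2) because $(Bf)^\circ\cong Bf$, and (2) implies (3) by \eqref{eq:circ}.

Assume (3). We may suppose that the differentials of $T$ are radical maps. We use the triangles of Lemma \ref{lem:triangle}. Tensor products and cohomology commute with ascending unions, so (3) yields
\begin{equation}\label{eq:orth}
\pair{GY}{Z}=0\qquad\text{for all } Y\in\Df(B)\text{ and } Z\in T^\perp.
\end{equation}

\smallskip
\emph{Claim 1. $s(GY)\leq s(Y)$ and $s(LY)\leq s(Y)$.}

\smallskip
\emph{Proof.} By \eqref{eq:orth} with $Z=LY$, there is an isomorphism $\pair{GY}{GY}\cong\pair{GY}{Y}$. Lemma \ref{lem:pairing}(1) gives $2s(GY)\leq s(GY)+s(Y)$. Since $GY$ is bounded above, the first inequality follows. The second follows from the first and the triangle.

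\smallskip
\emph{Claim 2. A simple module $S$ which is not in $T^\perp$ lies in the top of $GS$.}

\smallskip
\emph{Proof.} By Claim 1, $GS$ and $LS$ have no cohomology in positive degrees. So there is an exact sequence $H^0(GS)\to S\to H^0(LS)\to0$, and there is a truncation map $LS\to H^0(LS)$. Suppose $H^0(GS)\to S$ were zero. Then the composite $S\to LS\to H^0(LS)$ would be an isomorphism. This would make $S$ a direct summand of $LS\in T^\perp$, which is excluded. Hence $s(GS)=0$ and $H^0(GS)$ maps onto $S$.

\smallskip
Choose an idempotent $f$ that annihilates exactly the simple modules in $T^\perp$. Because the differentials of $T$ are radical, $\Hom(T,S[-i])=\Hom_B(T^i,S)$ for every simple module $S$. So all terms of $T$ lie in $\add(Bf)$, and $T\in\thick(Bf)$.

For the other inclusion consider $Z=L(Bf)$. It lies in $\Loc(Bf)$, since $G(Bf)$ does. Suppose $Z\neq0$, and let $S$ be in its top. Then $fS\neq0$ by \eqref{eq:top}, so $S$ is in the top of $GS$ by Claim 2. Lemma \ref{lem:pairing}(1) now gives $\pair{GS}{Z}\neq0$, contrary to \eqref{eq:orth}. Therefore $G(Bf)\to Bf$ is an isomorphism. Its inverse is a chain map from a finitely generated module, so it factors through a subcomplex belonging to $\thick(T)$. Thus $Bf$ is a direct summand of that subcomplex, and $Bf\in\thick(T)$.
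\end{proof}

\noindent\emph{Example.} The presilting hypothesis cannot be omitted. Let $B$ be the Auslander algebra of $k[x]/(x^2)$, which has a duality by Lemma \ref{lem:end}. Its simple module $S$ of projective dimension two satisfies $S^\circ\cong S[-2]$. Yet $\thick(S)$ contains no non-zero projective module.

\begin{Koro}[Restriction Theorem]\label{cor:restriction}
Let $F$ be a derived equivalence from $A$ to an algebra $B$ with a duality, and let $e\in A$ be an idempotent.

{\rm (1)} $F$ restricts to $eAe$ if and only if $F(Ae)^\circ\in\thick F(Ae)$.

{\rm (2)} If $A$ has a duality too, then $F$ restricts to $eAe$ if and only if $F^\dagger F$ maps $\thick(Ae)$ onto itself.
\end{Koro}

\begin{proof}
(1) is Theorem \ref{thm:thick} for $T=F(Ae)$.

(2) By \eqref{eq:circ}, \eqref{eq:adjoint} and Yoneda's lemma, $(FX)^\circ\cong(F^\dagger)^{-1}(X^\circ)$ for $X\in\per A$. The category $\mathcal P=\thick(Ae)$ satisfies $\mathcal P^\circ=\mathcal P$. So $(F\mathcal P)^\circ=F\mathcal P$ holds exactly when $F^\dagger F\mathcal P=\mathcal P$. The former equality holds if $F\mathcal P=\thick(Bf)$, and by (1) it implies that $F$ restricts.
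\end{proof}

\section{Invariance of Auslander conditions}\label{sec:auslander}

The orthogonality required in Theorem \ref{thm:thick}(3) holds automatically when $T$ and $T^\perp$ grow at different rates under the Nakayama functor. The first subsection makes this precise. The other two deduce the Invariance Theorem and the Recognition Theorem.

\subsection{Gaps in the growth of the Nakayama functor}

For an algebra $A$ and integers $a,b$ define
\begin{align*}
\cG_a(A)&=\{X\in\per A\mid \nu^{-m}X\in\thick(\DD A)\text{ for all } m\geq0,\ \ \sup_{m\geq0}\,(s(\nu^{-m}X)-am)<\infty\},\\
\cH_b(A)&=\{Z\in\Df(A)\mid \sup_{m\geq0}\,(s(\nu^{m}Z)+bm)<\infty\}.
\end{align*}
Both are thick subcategories, and by \eqref{eq:bounded} both are preserved by derived equivalences. For $X\in\cG_a(A)$ all $\nu^{-m}X$ are perfect, and $\nu(\nu^{-m-1}X)\cong\nu^{-m}X$.

\begin{Prop}\label{prop:gap}
Let $B$ have a duality and let $a<b$. Suppose that $T$ is a presilting complex with $T\in\cG_a(B)$ and $T^\perp\subseteq\cH_b(B)$. Then $\thick(T)=\thick(Bf)$ for an idempotent $f$, and the simple modules satisfy
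\[ \gr S\leq\pd I(S)\leq a\quad\text{if } fS\neq0,\qquad\qquad \gr S\geq b\quad\text{if } fS=0. \]
\end{Prop}

\begin{proof}
Let $Z\in T^\perp$. By Lemma \ref{lem:pairing}(2), $\pair{T}{Z}\cong\pair{\nu^{-m}T}{\nu^mZ}$ for all $m\geq0$. Hence $s\pair{T}{Z}\leq(a-b)m+C$ for a constant $C$. This forces $\pair{T}{Z}=0$, and Theorem \ref{thm:thick} provides $f$.

Let $fS=0$, so that $S\in T^\perp\subseteq\cH_b(B)$. If $\nu S=0$, then $\gr S=\infty$. Otherwise Lemma \ref{lem:pairing}(3) shows that all $\nu^mS$ are non-zero and that $m\mapsto s(\nu^mS)$ is convex. This function vanishes at $m=0$, so $s(\nu^mS)\geq m\,s(\nu S)$. Comparing growth rates gives $s(\nu S)\leq-b$, that is, $\gr S\geq b$.

Let $fS\neq0$, so that $P=P(S)$ lies in $\thick(T)\subseteq\cG_a(B)$. Again by Lemma \ref{lem:pairing}(3), the function $m\mapsto s(\nu^{-m}P)$ is convex, and it vanishes at $m=0$. Therefore $\id P=s(\nu^{-1}P)\leq a$. Lemma \ref{lem:pairing}(5) completes the proof.
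\end{proof}

The next lemma produces such gaps. It needs no duality.

\begin{Lem}\label{lem:gap}
Let $A$ be any algebra, $e$ an idempotent and $0\leq a<b$. Suppose that $\id Ae\leq a$, and that $\gr S\geq b$ for every simple module $S$ with $eS=0$. Then $Ae\in\cG_a(A)$ and $(Ae)^\perp\subseteq\cH_b(A)$.
\end{Lem}

\begin{proof}
If $I(S)$ occurs in the minimal injective resolution of $Ae$, then $\gr S\leq a<b$, and so $eS\neq0$. Hence $\nu^{-1}(Ae)$ is a complex over $\add(Ae)$ in degrees $0,\dots,a$. Every $X\in\thick(Ae)$ is isomorphic to a bounded complex over $\add(Ae)$ in degrees at most $s(X)$. It follows that $X\in\thick(\DD A)$, that $\nu^{-1}X\in\thick(Ae)$, and that $s(\nu^{-1}X)\leq s(X)+a$. Iterating gives $Ae\in\cG_a(A)$.

Let $S$ be simple with $eS=0$. Then $s(\nu S)\leq-b$. By the first paragraph, $\DD(e\nu S)\cong\RHom_A(S,Ae)=0$. Induction on the total length of the cohomology shows
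\[ e\nu Z=0\qquad\text{and}\qquad s(\nu Z)\leq s(Z)-b \]
for every bounded $Z\in(Ae)^\perp$. Since $H^i(\nu Z)\cong H^i(\nu\tau_{\geq i}Z)$, the same holds for all $Z\in(Ae)^\perp$. Iterating gives $Z\in\cH_b(A)$.
\end{proof}

\subsection{The Invariance Theorem}

In the following form, only one of the two algebras needs a duality.

\begin{Theo}\label{thm:onesided}
Let $F$ be a derived equivalence from an arbitrary algebra $A$ to an algebra $B$ with a duality, and let $1\leq l\leq n$. Suppose that $e\in A$ is an idempotent such that $\id Ae<l$ and all simple modules annihilated by $e$ have grade at least $n$. Then $B$ satisfies the $(l,n)$-condition, and $F$ maps $\thick(Ae)$ onto $\thick(Bf_{<n})$.
\end{Theo}

\begin{proof}
The complex $T=F(Ae)$ is presilting. By Lemma \ref{lem:gap}, $T\in\cG_{l-1}(B)$ and $T^\perp\subseteq\cH_n(B)$. Let $f$ be the idempotent given by Proposition \ref{prop:gap}. Simple modules with $fS\neq0$ satisfy $\gr S\leq\pd I(S)<l\leq n$, and all others have grade at least $n$. So $\add(Bf)=\add(Bf_{<n})$, and the $(l,n)$-condition holds.
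\end{proof}

Thus an algebra with a duality is optimal within its derived equivalence class. For global dimension this is \cite[Corollary 5.14]{FHK}. Recall from \cite[Section 2]{FHK} that, for $n\geq1$, the $\nu$-dominant dimension of $A$ is at least $n$ exactly when $I^0,\dots,I^{n-1}$ lie in $\add(Ae)$ for an idempotent $e$ with $\add\nu(Ae)=\add(Ae)$.

\begin{Koro}\label{cor:optimal}
Let $B$ have a duality, and let $A$ be any algebra derived equivalent to $B$. Then $\id{}_BB\leq\id{}_AA$ and $\domdim B\geq\nu\text{-}\!\domdim A$.
\end{Koro}

\begin{proof}
Suppose $d=\id{}_AA$ is finite, and apply Theorem \ref{thm:onesided} with $e=1$ and $l=n=d+1$. Then $\thick(Bf_{<n})=\per B$. So every simple $B$-module $S$ has grade less than $n$, and therefore $\id P(S)=\pd I(S)\leq d$.

Suppose the $\nu$-dominant dimension of $A$ is at least $n\geq1$, and let $e$ be as above. Then $Ae$ is injective. A simple module $S$ of grade less than $n$ has $I(S)\in\add\nu(Ae)$, so $eS\neq0$. The theorem with $l=1$ gives $\domdim B\geq n$.
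\end{proof}

\begin{Theo}[Invariance Theorem]\label{thm:invariance}
Let $A$ and $B$ be derived equivalent algebras with a duality.

{\rm (1)} Let $1\leq l\leq n$. Then $A$ satisfies the $(l,n)$-condition if and only if $B$ does. In this case every derived equivalence from $A$ to $B$ maps $\thick(Ae_{<n})$ onto $\thick(Bf_{<n})$. In particular, $e_{<n}Ae_{<n}$ and $f_{<n}Bf_{<n}$ are derived equivalent.

{\rm (2)} $\id{}_AA=\id{}_BB$, \ $\domdim A=\domdim B$ \ and \ $\gldim A=\gldim B$.

{\rm (3)} $A$ is $m$-Gorenstein if and only if $B$ is. In this case they have the same number of simple modules of grade $i$, for each $i<m$.

{\rm (4)} $A$ is Auslander--Gorenstein, or Auslander regular, if and only if $B$ is.
\end{Theo}

\begin{proof}
(1) If $A$ satisfies the $(l,n)$-condition, then $\id Ae_{<n}<l$ by Lemma \ref{lem:pairing}(5). So Theorem \ref{thm:onesided} applies with $e=e_{<n}$. The converse follows by symmetry. The two centraliser subalgebras have equivalent perfect derived categories, so they are derived equivalent \cite{R89}.

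(2) The first equality follows from Corollary \ref{cor:optimal}, and the second from (1) with $l=1$. Finiteness of global dimension is a derived invariant, and a finite global dimension equals the self-injective dimension.

(3) Apply (1) with $l=n$ for $1\leq n\leq m$. The number of simple modules of grade less than $n$ is the rank of the Grothendieck group of $\thick(Ae_{<n})$.

(4) follows from (2) and (3). Here the two self-injective dimensions of an algebra with a duality agree, since the algebra is isomorphic to its opposite.
\end{proof}

\begin{Koro}
The conclusions of Theorem \ref{thm:invariance} hold for any two derived equivalent cellular algebras. They also hold for a quasi-hereditary algebra with a duality and its Ringel dual.
\end{Koro}

\begin{proof}
Only the second statement needs an argument. The functor $*$ exchanges each standard module with the costandard module having the same label. So it fixes the indecomposable summands of the characteristic tilting module. By Lemma \ref{lem:end}, the Ringel dual has a duality.
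\end{proof}

\subsection{Calabi--Yau stratifications}

The property of the derived category that underlies Theorem \ref{thm:invariance}(4) can now be identified.

\begin{Def}
Let $A$ be Gorenstein, so that $\nu$ is the Serre functor of $\per A$. A \emph{Calabi--Yau stratification} of $\per A$ consists of a basic silting complex $T_1\oplus\dots\oplus T_r$ with all $T_i\neq0$, and integers $d_1<\dots<d_r$, such that for each $i$
\[ \nu T_i\cong T_i[d_i]\quad\text{in the Verdier quotient }\per A/\cT_{i-1}. \]
Here $\cT_i=\thick(T_{\leq i})$ and $T_{\leq i}=T_1\oplus\dots\oplus T_i$, with $T_{\leq0}=0$.
\end{Def}

\begin{Theo}[Recognition Theorem]\label{thm:recognition}
An algebra $B$ with a duality is Auslander--Gorenstein if and only if it is Gorenstein and $\per B$ has a Calabi--Yau stratification. For any such stratification, the grades of the simple modules are $d_1,\dots,d_r$. Moreover, $\cT_i$ is generated by the modules $P(S)$ with $\gr S\leq d_i$, and the number of simple modules of grade $d_i$ is the number of indecomposable summands of $T_i$.
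\end{Theo}

\begin{proof}
Suppose first that $B$ is Gorenstein and that a stratification is given. By induction, $\nu\cT_i=\cT_i$ for all $i$. Indeed, once $\nu\cT_{i-1}=\cT_{i-1}$, the functor $\nu$ induces a self-equivalence of $\per B/\cT_{i-1}$. In this quotient $\nu^{\pm1}T_i\cong T_i[\pm d_i]$, whence $\nu^{\pm1}T_i\in\cT_i$. Representing the isomorphism for $\nu^{-1}$ by a roof, we obtain morphisms in $\per B$
\begin{equation}\label{eq:roof}
\nu^{-1}T_i\longleftarrow U_i\longrightarrow T_i[-d_i]\qquad\text{whose cones lie in }\cT_{i-1}.
\end{equation}

\smallskip
\emph{Claim 1. $\cT_i\subseteq\cG_{d_i}(B)$ for $1\leq i\leq r$.}

\smallskip
\emph{Proof.} As $B$ is Gorenstein, only the growth condition has to be checked. By induction and $d_{i-1}<d_i$, we have $\cT_{i-1}\subseteq\cG_{d_i}(B)$. Put $x_m=s(\nu^{-m}T_i)-d_im$. Applying $\nu^{-m}$ to \eqref{eq:roof} gives $x_{m+1}\leq\max\{x_m,C\}$. Here $C$ comes from the two cones and does not depend on $m$. So the $x_m$ are bounded above.

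\smallskip
\emph{Claim 2. $T_{\leq i}^\perp\subseteq\cH_{d_{i+1}}(B)$ for $0\leq i<r$.}

\smallskip
\emph{Proof.} Fix $Z\in T_{\leq i}^\perp$ and let $b=d_{i+1}$. For $X\in\per B$ put
\[ y_m(X)=s\big(\RHom_B(\nu^{-m}X,Z)\big)+bm. \]
The complexes $X$ for which $y_m(X)$ is bounded above in $m\geq0$ form a thick subcategory $\mathcal X$. It contains $\cT_i$, because $\nu\cT_i=\cT_i$. Let $j>i$, and assume $\cT_{j-1}\subseteq\mathcal X$. By \eqref{eq:roof},
\[ y_{m+1}(T_j)\leq\max\{y_m(T_j)+b-d_j,\ C\} \]
with $C$ independent of $m$. Since $b\leq d_j$, this shows $T_j\in\mathcal X$. Hence $\mathcal X=\cT_r=\per B$. The claim follows on taking $X=B$, as $\RHom_B(\nu^{-m}B,Z)\cong\nu^mZ$.

\smallskip
Put $d_0=d_1-1$ and $d_{r+1}=d_r+1$. Since $T_{\leq0}=0$ and $T_{\leq r}^\perp=0$, the two claims hold for all $0\leq i\leq r$. Proposition \ref{prop:gap}, applied to $T_{\leq i}$ with $a=d_i$ and $b=d_{i+1}$, gives idempotents $f_i$ with $\cT_i=\thick(Bf_i)$. Every simple module $S$ satisfies $f_{i-1}S=0\neq f_iS$ for a unique $i$, and then
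\[ d_i\leq\gr S\leq\pd I(S)\leq d_i. \]
Thus $\pd I(S)=\gr S$ for all $S$. A summand $I(S)$ of $I^j$ has $\gr S\leq j$, so $\pd I^j\leq j$, and $B$ is Auslander--Gorenstein. The indecomposable summands of $T_{\leq i}$ form a basis of the Grothendieck group of $\cT_i$ \cite[Theorem 2.27]{AI}. This gives the assertion about the number of simple modules of grade $d_i$, and in particular each $d_i$ occurs as a grade.

Conversely, let $B$ be Auslander--Gorenstein. By Lemma \ref{lem:pairing}(5) all grades are finite, and together with Auslander's condition that lemma gives $\gr S=\id P(S)=\pd I(S)$. Let $d_1<\dots<d_r$ be the grades that occur, and let $T_i$ be the direct sum of the $P(S)$ with $\gr S=d_i$.

Let $P$ be an indecomposable summand of $T_i$, with minimal injective resolution $J^0\to\dots\to J^{d_i}$. Every summand $I(S)$ of $J^j$ has $\gr S\leq j$. The complex $\nu^{-1}P$ has terms $\nu^{-1}J^j$, and $\nu P\cong P^*$ has a projective resolution with terms $(J^j)^*$. In both complexes, the terms lie in $\add T_{\leq i-1}$ for $j<d_i$ and in $\add T_{\leq i}$ for $j=d_i$. Therefore $\nu\cT_i=\cT_i$ for all $i$, and
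\[ \nu^{\pm1}P\cong Q^{\pm}[\pm d_i]\quad\text{in }\per B/\cT_{i-1},\qquad\text{with } Q^\pm\in\add T_i. \]
The group $K_0(\cT_i)/K_0(\cT_{i-1})$ is free on the summands of $T_i$. On it, $(-1)^{d_i}\nu$ and $(-1)^{d_i}\nu^{-1}$ act by mutually inverse matrices with non-negative integer entries. Such matrices are permutation matrices. So $P\mapsto Q^+$ permutes the summands of $T_i$, and $\nu T_i\cong T_i[d_i]$ in the quotient.
\end{proof}

\noindent\emph{Remark.} The silting complex in the theorem need not be tilting, and it is not assumed to be compatible with the duality in any way. So the Auslander condition for $B$ may be verified in any convenient model of its derived category.

\section{Perverse equivalences and finitistic dimensions}\label{sec:perverse}

By Lemma \ref{lem:invariants}(3), a finitistic dimension is the largest amount by which $\nu$ lowers $s$. We first show that this amount is preserved by every perverse equivalence whose layers are stable under $\nu$. Then we show that dualities force this stability.

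\subsection{Layers}

A \emph{chain} in $A$ is a sequence of idempotents $0=e_0,e_1,\dots,e_r=1$ with $Ae_{i-1}\in\add(Ae_i)$. Its \emph{layers} are the triangulated categories
\[ \cL_i(A)=\{Z\in\Loc(Ae_i)\cap\Dm(A)\mid e_{i-1}Z=0\}\qquad(1\leq i\leq r). \]

\begin{Def}[\cite{CRp}]\label{def:perverse}
A derived equivalence $F$ from $A$ to $B$ is \emph{perverse} with \emph{shifts} $p_1,\dots,p_r$ if there are chains $(e_i)$ in $A$ and $(f_i)$ in $B$ such that, for all $i$:

(P1) $F$ maps $\thick(Ae_i)$ onto $\thick(Bf_i)$;

(P2) if $S$ is simple and $e_{i-1}S=0\neq e_iS$, then $f_iF(S)$ has cohomology only in degree $p_i$.
\end{Def}

By taking orthogonal categories, (P1) is equivalent to the more usual requirement that $e_iY=0$ if and only if $f_iF(Y)=0$.

\begin{Lem}\label{lem:layers}
{\rm (1)} Every $Y\in\Dm(A)$ admits triangles $Y_{i-1}\to Y_i\to Z_i\to Y_{i-1}[1]$ with $Y_0=0$, $Y_r=Y$ and $Z_i\in\cL_i(A)$. If $Y\in\Df(A)$, they can be chosen in $\Df(A)$. We call the $Z_i$ \emph{components} of $Y$.

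{\rm (2)} For any choice of such triangles, $s(Y)=\max_is(Z_i)$.

{\rm (3)} A perverse equivalence $F$ maps $\cL_i(A)$ onto $\cL_i(B)$, and $s(FZ)=s(Z)+p_i$ for $Z\in\cL_i(A)$.
\end{Lem}

\begin{proof}
(1) Use descending induction. Given $Y_i\in\Loc(Ae_i)$, put $e=e_{i-1}$ and $Y_{i-1}=Ae\otimesL_{eAe}eY_i$. Let $Z_i$ be the cone of the multiplication map $Y_{i-1}\to Y_i$.

(2) Again put $e=e_{i-1}$. Then $Y_{i-1}\in\Loc(Ae)$ and $eZ_i=0$. By \eqref{eq:top},
\[ s(Y_{i-1})=s(eY_{i-1})=s(eY_i)\leq s(Y_i). \]
The triangle now gives $s(Z_i)\leq s(Y_i)$, and hence $s(Y_i)=\max\{s(Y_{i-1}),s(Z_i)\}$.

(3) The first assertion follows from (P1), since $F$ preserves direct sums. Let $M$ be a module with $e_{i-1}M=0$. Its radical filtration is finite, so by (P1) and (P2) the complex $f_iF(M)$ has cohomology only in degree $p_i$. It is acyclic exactly when $e_iM=0$. For $Z\in\cL_i(A)$, truncation and \eqref{eq:bounded} therefore give
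\[ H^{j+p_i}(f_iF(Z))\cong H^{p_i}\big(f_iF(H^jZ)\big)\qquad\text{for all } j. \]
So $s(f_iF(Z))=s(e_iZ)+p_i$. Now apply \eqref{eq:top} to both sides.
\end{proof}

\begin{Prop}\label{prop:stable}
Let $F$ be a perverse equivalence between arbitrary algebras $A$ and $B$. Suppose that $\nu\cL_i(A)\subseteq\cL_i(A)$ for all $i$. Then $\findim A\opp=\findim B\opp$ and $\Findim A\opp=\Findim B\opp$.
\end{Prop}

\begin{proof}
Write $\delta(Y)=s(Y)-s(\nu Y)$. Let $Y\neq0$ have components $Z_j$. By hypothesis, the $\nu Z_j$ are components of $\nu Y$. By Lemma \ref{lem:layers}(2), there is an $i$ with $s(Z_i)=s(Y)$, and $s(\nu Z_i)\leq s(\nu Y)$. Hence $\delta(Z_i)\geq\delta(Y)$. So the suprema in Lemma \ref{lem:invariants}(3) may be taken over complexes that lie in a single layer.

The same is true for $B$, whose layers are stable under $\nu$ because $F$ commutes with $\nu$. For $0\neq Z\in\cL_i(A)$, Lemma \ref{lem:layers}(3) applies to both $Z$ and $\nu Z$, and gives $\delta(FZ)=\delta(Z)$. Thus the suprema for $A$ and for $B$ agree.
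\end{proof}

\subsection{The Finitistic Invariance Theorem}

\begin{Theo}\label{thm:findim}
Let $A$ and $B$ be algebras with a duality, and let $F$ be a perverse equivalence from $A$ to $B$ with pairwise distinct shifts. Then the layers of $F$ are stable under $\nu$, and
\[ \findim A=\findim B,\qquad\Findim A=\Findim B. \]
\end{Theo}

\begin{proof}
Each of the two algebras is isomorphic to its opposite. By Proposition \ref{prop:stable}, it is enough to prove stability of the layers. They will be recognised by their growth under $F^\dagger F$.

\smallskip
\emph{Claim 1. Over either algebra, $Y\in\Dm$ lies in $\cL_i$ if and only if $\pair{X}{Y}=0$ for all $j\neq i$ and all $X\in\cL_j$.}

\smallskip
\emph{Proof.} By Lemma \ref{lem:pairing}(4), complexes in different layers pair to zero. This proves necessity. It also shows that a component $Z_j$ of any $Y$ satisfies $\pair{Z_j}{Y}\cong\pair{Z_j}{Z_j}$. If the left hand side vanishes, then $Z_j=0$ by Lemma \ref{lem:pairing}(1). This proves sufficiency.

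\smallskip
\emph{Claim 2. $F^\dagger$ maps $\cL_i(B)$ onto $\cL_i(A)$, and $s(F^\dagger Z)=s(Z)+p_i$ for $Z\in\cL_i(B)$.}

\smallskip
\emph{Proof.} We have $\pair{X}{F^\dagger Z}\cong\pair{FX}{Z}$, and $F$ matches the layers. So the first assertion follows from Claim 1. Now let $0\neq Z=FX$ with $X\in\cL_i(A)$, and put $W=F^\dagger Z$. By Lemmas \ref{lem:pairing}(1) and \ref{lem:layers}(3),
\begin{align*}
2s(Z)&=s\pair{FX}{Z}=s\pair{X}{W}\leq s(Z)-p_i+s(W),\\
2s(W)&=s\pair{W}{F^\dagger Z}=s\pair{FW}{Z}\leq s(W)+p_i+s(Z).
\end{align*}
Together these give $s(W)=s(Z)+p_i$.

\smallskip
Consequently, the self-equivalence $\Theta=F^\dagger F$ maps each $\cL_j(A)$ onto itself and raises $s$ there by exactly $2p_j$. Being standard, it commutes with $\nu$. Let $Y\in\cL_i(A)$, and let $Z_j$ be components of $\nu Y$. For every $m\in\mathbb Z$, the $\Theta^mZ_j$ are components of $\Theta^m\nu Y$. So Lemma \ref{lem:layers}(2) yields
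\[ s(Z_j)+2mp_j\leq s(\Theta^m\nu Y)=s(\nu\Theta^mY)\leq s(\Theta^mY)=s(Y)+2mp_i. \]
For $j\neq i$ we have $p_j\neq p_i$, so this can hold for all $m$ only if $Z_j=0$. Hence $\nu Y\in\cL_i(A)$.
\end{proof}

\noindent\emph{Remark.} The proof uses perversity to split a complex into components on which $F^\dagger F$ has a single growth rate. We have no such decomposition for a general derived equivalence. This is why the invariance of finitistic dimension is left open in that generality.

\section{Endomorphism algebras over symmetric groups}\label{sec:symmetric}

The results are now applied to the equivalences that come from $\mathfrak{sl}_2$-categorification. In this section $k$ is algebraically closed.

In an $\mathfrak{sl}_2$-categorification, the Rickard complex induces a derived equivalence between the weight categories of opposite weights $\mu$ and $-\mu$ \cite[Theorem 6.4]{CR}. This equivalence is perverse with respect to the isotypic filtration. Up to a common sign and a common constant, its shift on the layer of highest weight $\lambda$ is $(\lambda+\mu)/2$; see \cite[Proposition 8.4]{CRp} and \cite[Theorems A and B]{HLLY}. The shifts are therefore pairwise distinct, and Theorems \ref{thm:invariance} and \ref{thm:findim} give:

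\begin{Koro}\label{cor:sl2}
Suppose that two opposite weight categories of an $\mathfrak{sl}_2$-categorification are the categories of finitely generated modules over algebras $A$ and $B$ with a duality. Then $A$ and $B$ have the same little finitistic dimension and the same big finitistic dimension, and all conclusions of Theorem \ref{thm:invariance} hold.
\end{Koro}

Let $k$ have characteristic $p>0$, and let $\Sigma_n$ be the symmetric group of degree $n$. Call a non-empty class $\cM$ of indecomposable finitely generated modules over the algebras $k\Sigma_n$, $n\geq0$, \emph{admissible} if it has the following three properties.
\begin{itemize}
\item For each $n$, it contains only finitely many $k\Sigma_n$-modules up to isomorphism.
\item Each of its members is isomorphic to its contragredient dual.
\item $\add\cM$ is closed under induction and restriction between $\Sigma_n$ and $\Sigma_{n+1}$.
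\end{itemize}
For a block $b$ of a symmetric group, let $E_b(\cM)$ be the endomorphism algebra of the direct sum of the members of $\cM$ in $b$, one from each isomorphism class.

The Young modules form an admissible class. In this case the $E_b(\cM)$ are the basic algebras of the blocks of the Schur algebras $S(n,n)$. For odd $p$, Donkin's signed Young modules \cite{D} form another admissible class. From any admissible class one obtains further ones by keeping only the modules whose vertices have order at most a given power of $p$. In general $E_b(\cM)$ need not have finite global dimension.

\begin{Theo}
Let $\cM$ be admissible. The little and big finitistic dimensions of $E_b(\cM)$ depend only on the weight of the block $b$, and so do its self-injective, dominant and global dimensions. The same is true of the validity of each $(l,n)$-condition with $l\leq n$, and of the Auslander--Gorenstein property.
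\end{Theo}

\begin{proof}
By Lemma \ref{lem:end}, each $E_b(\cM)$ has a duality. For every residue $i$, the functors of $i$-induction and $i$-restriction define an $\mathfrak{sl}_2$-categorification on the modules over all symmetric groups \cite[Section 7.1]{CR}. They preserve $\add\cM$, which is equivalent to the direct sum, over all $b$, of the categories of finitely generated projective $E_b(\cM)$-modules.

Additive functors on projective modules, and natural transformations between them, extend uniquely to right exact functors on finitely generated modules and transformations between those. The extended functors are again biadjoint, hence exact. They are nilpotent on each block, they carry the action of the degenerate affine Hecke algebras, and they satisfy the commutation isomorphisms of \cite[Theorem 5.27]{CR}. So, as $b$ runs through an $i$-string of blocks, the module categories of the $E_b(\cM)$ are the weight categories of an $\mathfrak{sl}_2$-categorification.

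Any two blocks of the same weight are joined by a sequence of reflections in such strings \cite[Section 7.1]{CR}. Corollary \ref{cor:sl2} applies to each of these reflections.
\end{proof}

\end{document}
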